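# Proof of a Finite-Temperature Spin Glass Transition in a Dipolar Heisenberg Model with Correlated Dilution in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-temperature spin-glass transition is proved for classical Heisenberg spins that occupy a random subset of the simple cubic lattice and interact only through the untruncated dipolar coupling. The occupied sites form a network of chains with movable segments, which are equilibrated and then quenched. At the quench temperature the overlap order parameter stays positive in the thermodynamic limit, while the magnetic structure factor is bounded at every wave vector. At high temperature the spin-glass susceptibility is bounded. For every sufficiently small concentration $x$, the dilution can be chosen to differ from independent dilution in an arbitrarily small fraction of the ions, with a transition temperature of order $x$. The case of exactly independent dilution remains open.

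## I. Introduction

Nearly all that is known about spin-glass (SG) order in three dimensions comes from simulations. Even for the Edwards–Anderson model [1], I know of no published proof of an ordered phase at positive temperature on the cubic lattice. Such order has recently been established on the Migdal–Kadanoff lattice [2], which is hierarchical rather than Euclidean.

In a magnet made of randomly placed dipoles the disorder is purely geometric. For Ising dipoles, simulations support a transition at a temperature proportional to the concentration $x$ [3,4], down to $x=10^{-3}$ [5]. Stasiak and Gingras [6] studied Heisenberg dipoles on a randomly diluted simple cubic lattice. From samples of up to 216 spins they estimated $T_g\approx0.074$ at $x=1/16$ and $T_g\approx0.12$ at $x=1/8$, with large corrections to scaling. Alonso, Allés and Russier [7] later found a SG phase of Heisenberg dipoles in random sphere packings with volume fraction below about 0.49. These results are finite-size extrapolations, and I know of no published proof of SG order for any purely dipolar Heisenberg system.

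One route to rigorous results is to correlate the disorder, as in the Mattis model [8]. More generally, if each sample is weighted by its partition function, the joint law of disorder and spins becomes an ordinary Gibbs measure. This is the mechanism behind the Nishimori line [9], the hidden Mattis phase of annealed magnets [10] and planted ensembles [11]. Nishimori has recently used such weights for an Ising glass [12].

For dipoles this route meets two obstacles. First, there is no gauge symmetry, so the absence of ordinary magnetic order has to be proved separately. Second, the $1/r^3$ interaction is not absolutely summable. Distant spins can therefore exert arbitrarily large fields and turn Heisenberg spins away from any intended easy axis.

The present work overcomes both obstacles with a movable joint between two chains of dipoles. Because the dipolar tensor is traceless, a chain with many such joints loses memory of its ends, whatever fields act on it. Once the joints are frozen, the same chain transmits a sign over a much greater distance. The result is a proof of SG order without magnetic order for the Hamiltonian and lattice of Ref. [6]. The dilution law is correlated and specially constructed, so this does not settle the independently diluted model simulated there.

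Section II describes the model and the method, and Section III defines the observables. Section IV states and proves the results, and Section V discusses their scope. The Appendices treat the Ewald kernel, the energy estimates, a Gaussian decoupling and the loss of memory along a chain.

## II. Model and method

### A. Model

Unit vectors $\mathbf S_i\in\mathbb R^3$ sit at $N$ positions $\mathbf r_i$ in a periodic cube of side $L$. The lattice constant, the dipolar energy scale and $k_B$ are set to one, and $\beta=1/T$. The Hamiltonian is

$$
\mathcal H=\frac12\sum_{i\ne j}\mathbf S_i\cdot\mathcal L(\mathbf r_i-\mathbf r_j)\mathbf S_j,\qquad
\mathcal L=-\nabla\nabla G,\qquad
G(\mathbf r)=\frac{4\pi}{L^3}\sum_{\mathbf k\neq0}\frac{e^{i\mathbf k\cdot\mathbf r}}{k^2}.\tag{1}
$$

This is the Ewald interaction with conducting boundary conditions used in Ref. [6]. The self-interaction is constant in a cubic box and is dropped.

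Let $J(\mathbf r)=(1-3\hat{\mathbf r}\hat{\mathbf r})/r^3$, where $\mathbf r$ is the nearest periodic image. Appendix A shows that

$$
|\mathcal L-J|\le CL^{-3},\qquad|\mathcal L|\le Cr^{-3},\qquad|\nabla\mathcal L|\le Cr^{-4}.\tag{2}
$$

It also shows that, for points at mutual distances at least $r_0$,

$$
\big\|\big(\mathcal L(\mathbf r_i-\mathbf r_j)\big)_{i\neq j}\big\|_{\rm op}\le 24\,r_0^{-3}.\tag{3}
$$

**The network.** Fix a large even integer $t$ and a large multiple $n$ of 3, and put

$$
K=t^{-10},\qquad d=t^7,\qquad \ell=t^{12},\qquad \Lambda=n\ell .
$$

The side $L$ is any multiple of $\Lambda$ with $L\ge10\Lambda$.

Consider a lattice line with direction $\mathbf e\in\{\mathbf e_1,\mathbf e_2,\mathbf e_3\}$ and coordinate $z$. A *unit* with its *joint* at $z=0$ consists of four groups of occupied sites:

- the *satellite*, a row of $t^6$ consecutive sites parallel to $\mathbf e$, starting at a position $\mathbf p\in\{d\mathbf e_1,d\mathbf e_2,d\mathbf e_3\}$ relative to the joint;
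- the *shaft*, all sites of the line with $t^8/2\le z\le z_*$, where $z_*=\ell-t^{11}-t^5$;
- the *neck*, the sites $z=z_*+jt^3$ with $1\le j\le t^8$;
- the *head*, all sites with $\ell-t^5<z\le\ell$.

Shaft, neck and head together form the *rod*. The satellite is *on axis* if $\mathbf p=d\mathbf e$. Units are laid end to end with period $\ell$, so each satellite lies next to the head of the preceding unit.

For $a=1,2,3$ let

$$
\mathbf o_a=(a-2)\frac{t^{10}}{32}(1,1,1).
$$

For each integer vector $c$, take the line with direction $\mathbf e_a$ through $\Lambda c+\mathbf o_a$. Fill it with units so that a shaft ends ($z=z_*$) at that point. The three lines near $\Lambda c$ pass one another without touching. The three units whose shafts end there form a *junction*. The concentration $x_*$ of this network is at most $3\Lambda^{-2}$.

**The background.** Additional ions may be present. A *background* is any set of points at distance at least $\rho=\Lambda^{3/5}$ from one another and from the lines. It may be empty, and it need not lie on the lattice. Let $f$ be the fraction of all ions that belong to the network.

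**The ensemble.** A sample is a list $p$ of satellite positions. In the ensemble *prepared at temperature $T$*,

$$
{\rm Prob}(p)\propto Z_T(p),\tag{4}
$$

where $Z_T(p)$ is the spin partition function of Eq. (1). Thus the satellites are brought to equilibrium at $T$ and then frozen.

### B. Method

Draw a sample from Eq. (4), and then a thermal spin configuration in that sample at the same temperature. The pair has the law

$$
\mu(p,\mathbf S)\propto e^{-\beta\mathcal H}.
$$

I show that $\mu$ has short memory, which excludes magnetic order. I then show that two replicas with the same $p$ nevertheless agree up to a global sign.

Throughout, $C$ denotes absolute constants and $C_t$ denotes constants that depend only on $t$. First $t$ is taken large, then $n$. The temperature lies in the window

$$
\frac{2.2\,K}{\ln n}\le T\le\frac{2.8\,K}{\ln n}.\tag{5}
$$

In particular $\beta\le C_t\ln n$.

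**Pieces and cells.** Number the units on each line through junction $c$ by $m$, with $m=0$ at the junction.

- The *cross* $c$ consists of the units with $|m|\le n/3$ on the three lines, together with the background ions in $\Lambda c+[-\Lambda/2,\Lambda/2)^3$.
- A *bridge* consists of the units with $n/3<m<2n/3$ on one line. It links two neighboring crosses.

Crosses and bridges are called *pieces*. The variables of a piece are its spins and its satellite positions. The *cell* $c$ is the cross $c$ together with its three bridges in the positive directions. It lies within distance $\Lambda$ of $\Lambda c$ and has at most $N_0=C\Lambda^{6/5}$ ions. Let $\mathbf M_c$ be the sum of its spins. This sum does not depend on $p$.

Let $H_{\rm near}$ be the sum, with kernel $J$, over those pairs of network ions that lie in one piece, or in a bridge and an adjacent cross. Define $A_{cc'}=\mathcal L(\Lambda(c-c'))$ for $c\ne c'$ and $A_{cc}=0$. Put

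$$
B=\beta(25\Lambda^{-3}-A).
$$

By Eq. (3), $0<B\le49\beta\Lambda^{-3}$. The remainder $H_{\rm rem}$ is defined by

$$
\beta\mathcal H=\beta H_{\rm near}+\beta H_{\rm rem}-\tfrac12\,\mathbf M\cdot B\mathbf M.\tag{6}
$$

**Local energies.** The *main terms* of $H_{\rm near}$ are the following.

(a) The internal energy of each rod and each satellite.

(b) At each joint, the point-dipole energy
$$
w_{\mathbf p}=K\,[\mathbf u\cdot\mathbf v-3(\mathbf u\cdot\hat{\mathbf p})(\mathbf v\cdot\hat{\mathbf p})],
$$
where $\mathbf u$ and $\mathbf v$ are the mean spins of the preceding head and of the satellite.

(c) In each unit, the satellite–shaft interaction, evaluated with the satellite on axis.

(d) At each junction, the interactions among its three shafts.

All other pair terms, and the corrections to (b) and (c), are called *minor*.

Put $\theta=t^{-1/4}$. A rod or satellite is *aligned with sign* $s=\pm1$ if each of its spins is within distance $\theta$ of $s\mathbf e$. A unit is aligned if its rod and satellite are aligned with the same sign.

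**Lemma 1.**

(i) *The sup norms of the minor terms that involve a given unit sum to at most $CK/t$. So do those of the minor terms that connect the two sides of a given joint along its line. The terms (b)–(d) that involve a given unit sum to at most $CK$.*

(ii) *Suppose the rods and satellites concerned are aligned, with signs $s,s'$ or $s_1,s_2,s_3$. Up to errors $C\theta K$:*

- *term (b) is $-2Kss'$ on axis and $+Kss'$ off axis;*
- *term (c) is $-4Kss'$;*
- *term (d) is $g\,(s_1s_2+s_2s_3+\tfrac12s_1s_3)$, with $g=32K/\sqrt3$.*

(iii) *A rod or satellite that is not aligned has internal energy at least $t^{1/2}K/8$ above its minimum.*

(iv) *$H_{\rm rem}$ is a sum of terms $U_{\alpha\alpha'}$, each depending on the pieces $\alpha,\alpha'$ only, with $\sum_{\alpha'}\|U_{\alpha\alpha'}\|_\infty\le\Lambda^{-1/2}$ for every $\alpha$.*

The proof is in Appendix B. The essential property of a joint is that $\sum_{\mathbf p}w_{\mathbf p}=0$ and $|w_{\mathbf p}|\le2K$ for *all* spin configurations. By Jensen's inequality,

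$$
1\le\frac13\sum_{\mathbf p}e^{-\beta w_{\mathbf p}}\le e^{2\beta K}.\tag{7}
$$

This limits the memory of a chain with movable joints to about $e^{2\beta K}$ units. In contrast, errors in the sign recorded by $p$ will turn out to be about $e^{3\beta K}$ units apart. The window (5) places $n$ between these two lengths.

**The long-range term.** The last term of Eq. (6) is handled by the Gaussian decoupling of Bauerschmidt and Bodineau [13], in the following form (Appendix C).

**Lemma 2.** *Let $\nu$ be a probability measure invariant under spin reversal, and let $\mathbf M$ be a bounded vector observable that is odd under it. Put $\nu_\phi\propto e^{\phi\cdot\mathbf M}\nu$. Suppose that ${\rm Cov}_{\nu_\phi}(\mathbf M)\le\chi$ for all $\phi$, that $B>0$, and that $\chi\|B\|\le1/2$. Then $\mu\propto e^{\mathbf M\cdot B\mathbf M/2}\nu$ is a mixture $\int\nu_\phi\,\mathcal P(d\phi)$. For all vectors $y$ and bounded functions $F$,*

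$$
\int e^{y\cdot\phi}\,\mathcal P(d\phi)\le e^{\|B\||y|^2},\qquad
{\rm Var}_\mu F\le2\sup_\phi{\rm Var}_{\nu_\phi}F.\tag{8}
$$

## III. Physical Quantities

Thermal averages in a fixed sample are written $\langle\cdots\rangle$, and sample averages $[\cdots]$. As in Ref. [6], the overlap of two replicas is the matrix $N^{-1}\sum_i\mathbf S_i^{(1)}\otimes\mathbf S_i^{(2)}$, and $q^2$ is the sum of the squares of its entries. Then

$$
\langle q^2\rangle=\frac1{N^2}\sum_{i,j}\langle\mathbf S_i\cdot\mathbf S_j\rangle^2,\qquad
\chi_{\rm SG}=[N\langle q^2\rangle].\tag{9}
$$

Complete freezing along isotropically distributed axes gives $q^2=1/3$.

Magnetic order is measured by the structure factor

$$
\mathcal S(\mathbf k)=\Big[\frac1N\Big\langle\Big|\sum_je^{i\mathbf k\cdot\mathbf r_j}\mathbf S_j\Big|^2\Big\rangle\Big].\tag{10}
$$

A bound on $\mathcal S$ that is uniform in $L$ and $\mathbf k$ excludes ferromagnetism, antiferromagnetism and every other magnetic Bragg peak.

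For a fixed ensemble, $T_g$ denotes the supremum of the temperatures at which $\liminf_{L\to\infty}[\langle q^2\rangle]>0$.

## IV. Results

**Theorem 1.** *Let $0<\varepsilon<1$. Take $t$ sufficiently large, and then $n$ sufficiently large. Let $T$ satisfy Eq. (5), and use the ensemble prepared at $T$. Then, uniformly in $L$ and in the background:*

(i) *at temperature $T$, $\ \sup_{\mathbf k}\mathcal S(\mathbf k)\le C\Lambda^{6/5}$;*

(ii) *at temperature $T$, $\ [\langle q^2\rangle]\ge(1-\varepsilon)f^2/3$;*

(iii) *at every temperature of at least $98$, $\ \chi_{\rm SG}\le6$.*

With no background, $f=1$. The system is then almost completely frozen at $T$, has no magnetic order there, and satisfies $0<T\le T_g\le98$.

**Theorem 2.** *For each $0<\varepsilon<1$ there are constants $x_0,\gamma_1,\gamma_2>0$ with the following property. For every $0<x<x_0$ there is a translation-invariant dilution law on the simple cubic lattice, defined for all large $L$ divisible by a fixed integer, such that:*

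(i) *it can be coupled to independent dilution of concentration $x$ so that the two differ at any given site with probability at most $\varepsilon x$;*

(ii) *at some temperature $T\ge\gamma_1x$, one has $[\langle q^2\rangle]\ge10^{-4}\varepsilon^2$ and $\mathcal S(\mathbf k)$ is bounded, uniformly in $L$ and $\mathbf k$;*

(iii) *$\chi_{\rm SG}\le6$ at all temperatures of at least $\gamma_2x$.*

*In particular, $\gamma_1x\le T_g\le\gamma_2x$.*

### A. Absence of magnetic order

For arbitrary fields $\phi_c\in\mathbb R^3$, consider the measure on positions and spins

$$
\nu_\phi\propto\exp\Big(-\beta H_{\rm near}-\beta H_{\rm rem}+\sum_c\phi_c\cdot\mathbf M_c\Big).
$$

**Lemma 3.** *Let $F=\sum_\alpha F_\alpha$, where $F_\alpha$ depends only on the piece $\alpha$ and $|F_\alpha|\le b_\alpha$. Then, for every $\phi$,*

$$
{\rm Var}_{\nu_\phi}F\le42\sum_\alpha b_\alpha^2 .
$$

*Proof.* The argument is path coupling, followed by the standard passage from contraction to a spectral gap [14]. The *star* $c$ is the cross $c$ together with all six adjacent bridges. Let $V$ be the number of cells. Let $P$ be the Markov operator that picks one of the $V$ stars uniformly and resamples it from its conditional law under $\nu_\phi$.

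Define the distance between two configurations as the number of crosses in which they differ, plus $1/12$ times the number of bridges in which they differ. A star has total weight $3/2$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $\phi$, $L$ and the background.

Take two configurations that differ in a single piece $\alpha$. Consider first a star that does not contain $\alpha$ and is not coupled to it by $H_{\rm near}$. Its two conditional laws differ in total variation by at most $C\beta\sum_{\alpha'\in\text{star}}\|U_{\alpha\alpha'}\|_\infty$. By Lemma 1(iv), the sum of these bounds over all stars is $o(1)$. It remains to treat the other stars.

*Case 1: $\alpha$ is a bridge.* The two stars that contain it remove the disagreement. No other star is coupled to it by $H_{\rm near}$. The expected change of distance is at most $(-1/6+o(1))/V$.

*Case 2: $\alpha$ is a cross.* Its own star removes the disagreement. For each of the six neighboring stars, dropping $H_{\rm rem}$ changes the conditional laws by $o(1)$ in total variation. Appendix D then gives a coupling in which, with probability $1-o(1)$, the two resampled stars differ only in the bridge leading to $\alpha$. The expected change of distance is at most $(-1+6/12+o(1))/V$.

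In both cases the distance contracts by a factor $1-1/(3V)$ or better. Any two configurations are joined by a shortest path of single-piece changes, so $P$ contracts Lipschitz constants by this factor. Every bounded function is Lipschitz for this distance, so its iterates under $P$ converge to its mean at this geometric rate. Since $P$ is self-adjoint, its spectral gap is at least $1/(3V)$. Therefore

$$
{\rm Var}_{\nu_\phi}F\le3\sum_c\nu_\phi\big({\rm Var}_{\text{star }c}F\big)
\le3\sum_c\Big(\sum_{\alpha\in\text{star }c}b_\alpha\Big)^2 .
$$

A star has seven pieces, and a piece lies in at most two stars. This gives the constant $3\cdot7\cdot2=42$. ∎

Lemma 3 gives ${\rm Cov}_{\nu_\phi}(\mathbf M)\le\chi=42N_0^2$. Hence $\chi\|B\|\le C\beta\Lambda^{-3/5}=o(1)$. By Eq. (6), Lemma 2 applies to $\mu$.

Let $F$ be the real or imaginary part of one component of $\sum_je^{i\mathbf k\cdot\mathbf r_j}\mathbf S_j$. Its mean under $\mu$ vanishes by spin reversal. Take $b_\alpha$ to be the number of ions in $\alpha$, so that $\sum_\alpha b_\alpha^2\le N_0N$. Lemma 3 and Eq. (8) give $\mathcal S(\mathbf k)\le CN_0$. This proves Theorem 1(i).

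### B. Spin-glass order

**Faults.** Define three kinds of *fault*.

1. A unit is not aligned.
2. Two consecutive units are aligned with signs $s,s'$, but $ss'\ne\tau$. Here $\tau=+1$ if the satellite between them is on axis, and $\tau=-1$ otherwise.
3. The three units of a junction are aligned, with signs other than $\pm(1,-1,1)$.

The *window* of a fault is the set of variables of the units it involves. Whenever a fault is present, a change inside its window lowers $H_{\rm near}$ by at least $2.95K$. By Lemma 1, the following moves achieve this for large $t$.

- **Kind 1, rod or satellite not aligned.** Replace it by its ground state. The gain is at least $t^{1/2}K/8-CK$.
- **Kind 1, rod and satellite aligned with opposite signs.** Reverse the satellite. Term (c) gains $8K$ and the joint loses at most $4K$, up to $C\theta K$.
- **Kind 2.** Move the satellite onto or off the axis, leaving all spins unchanged. The joint energy goes from $+K$ to $-2K$, or from $+2K$ to $-K$. The gain is at least $3K-C\theta K$.
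- **Kind 3.** Reversing one suitable unit produces $\pm(1,-1,1)$. Term (d) gains at least $g>18K$ and the two adjacent joints lose at most $8K$, up to $C\theta K$.

A window contains at most $C_t$ spins, and $H_{\rm near}$ exerts a field of at most $C$ on each. With the outside fixed, the window configurations within $0.05K$ of the minimum of $H_{\rm near}$ therefore have a priori measure at least $1/C_t$. Every faulty configuration lies at least $2.95K$ above that minimum. The term $\beta H_{\rm rem}$ varies by $o(1)$ over the window. Consequently

$$
\nu_\phi(\text{fault}\mid\text{variables outside its window})
\le C_t\,e^{-2.9\beta K}\exp\Big(C_t\sum_c|\phi_c|\Big),\tag{11}
$$

where the sum runs over the cells that meet the window.

**Faulty cells are rare.** Call a cell *faulty* if some fault involves one of its units. There are at most $Cn$ such faults, and their windows lie in the $3\times3\times3$ block around the cell.

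Any set $D$ of cells has a subset $D'$ of size at least $|D|/125$ whose blocks are disjoint. Specify one fault for each cell of $D'$, and apply Eq. (11) successively. Then average over $\phi$. By the first bound in Eq. (8), together with $e^{|y|}\le e^y+e^{-y}$ for each component, the field factors average to at most $C_t^{|D'|}$.

Now sum over the choices of faults. By Eq. (5), $ne^{-2.9\beta K}\le n^{-1/28}$, so

$$
\mu(\text{all cells of }D\text{ are faulty})\le\big(C_tn^{-1/28}\big)^{|D|/125}.\tag{12}
$$

Take two replicas of one sample. Each of them, paired with $p$, has the law $\mu$. Call a cell *bad* if it is faulty in at least one replica, and *good* otherwise. If all cells of $D$ are bad, at least half of them are faulty in the same replica. A union bound gives

$$
{\rm Prob}(\text{all cells of }D\text{ are bad})\le\delta^{|D|},\qquad
\delta=4\big(C_tn^{-1/28}\big)^{1/250}=o(1).\tag{13}
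$$

**Good cells are connected.** Regard the cells as a box, ignoring periodicity. I use the following fact [15]. The outer boundary of a connected subset of a box, taken within any one component of its complement, is $*$-connected, meaning connected when diagonal steps are allowed.

Suppose two good cells $c,c'$ are not joined by a nearest-neighbor path of good cells. Applying this fact to the good cluster of $c$ shows that a $*$-connected set of bad cells separates them.

If this set has $m$ cells, it lies within distance $m$ of $c$ or $c'$. Indeed, its bounding box has sides at most $m$. Unless that box spans the system in some direction, its complement is connected, so it must contain $c$ or $c'$.

There are at most $2(2m+1)^3C^m$ such sets. By Eq. (13), any two given cells are joined by a path of good cells with probability at least $1-C\delta$.

**The overlap.** In a good cell each unit has a sign in each replica. Let $Q=s^{(1)}s^{(2)}$ be their product. The replicas share the values of $\tau$, so $Q$ is the same for consecutive units. It is also the same for the three units of a junction. Hence $Q$ is constant along every path of good cells.

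Let $i,j$ be network ions on lines parallel to the same axis. If their cells are joined by such a path, then

$$
(\mathbf S_i^{(1)}\cdot\mathbf S_j^{(1)})(\mathbf S_i^{(2)}\cdot\mathbf S_j^{(2)})\ge1-4\theta .
$$

This product is always at least $-1$. Averaging gives

$$
[\langle\mathbf S_i\cdot\mathbf S_j\rangle^2]\ge1-4\theta-C\delta .
$$

There are $f^2N^2/3$ ordered pairs of this kind, and all other terms of Eq. (9) are nonnegative. Choosing $t$ and then $n$ large proves Theorem 1(ii).

### C. High temperature

Fix any sample. Apply Lemma 2 with $\nu$ the uniform product measure and $\mathbf M$ the list of all spins, so that $\chi=1$. Take $B=\beta(25-\mathcal L)$, where $\mathcal L$ now denotes the matrix in Eq. (3). Since $|\mathbf S_i|=1$, the measure $\mu$ of the lemma is the Gibbs measure of the sample. Equation (3) gives $0<B\le49\beta$, so the lemma applies for $T\ge98$.

The correlation matrix $\Gamma=(\langle\mathbf S_i\otimes\mathbf S_j\rangle)_{ij}$ therefore has eigenvalues at most 2. Its trace is $N$. Hence

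$$
\sum_{i,j}\langle\mathbf S_i\cdot\mathbf S_j\rangle^2\le3\,{\rm Tr}\,\Gamma^2\le6N .
$$

This proves Theorem 1(iii).

### D. Nearly independent dilution

To prove Theorem 2, choose $t$ and $n$ as in Theorem 1 with error $1/2$, and increase $n$ as required below. Put $x_0=2x_*/\varepsilon$. For $x<x_0$, let $h$ be the least positive integer with $x_*/h^3\le\varepsilon x/2$. Then $h\ge2$, so

$$
\varepsilon x/16<x_*/h^3\le\varepsilon x/2.\tag{14}
$$

Dilate the network by $h$ and translate it by a uniformly random lattice vector. Independently, occupy each lattice site with probability $x$. Delete each of these independent ions that lies within $h\rho$ of another one or of a network line. By Eq. (14), the probability that a given ion is deleted is at most

$$
Cx(h\rho)^3+C\rho^2/\Lambda^2\le C\varepsilon^{-1}\Lambda^{-1/5}+C\Lambda^{-4/5}.
$$

This is below $\varepsilon/2$ for large $n$. Together with Eq. (14), it proves (i).

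After lengths are divided by $h$, the surviving ions form a background. The kernel (1) is homogeneous of degree $-3$ under a joint dilation of positions and box. Theorem 1 therefore applies, with all temperatures multiplied by $h^{-3}$. Given the translation and the background, draw the satellites from Eq. (4) at $T=2.5Kh^{-3}/\ln n$.

By Eq. (14), $h^{-3}$ lies between two constant multiples of $x$. This gives $\gamma_1$, $\gamma_2$, the bound on $\mathcal S$, and (iii).

Finally, the network has a fixed number of ions, exceeding $\varepsilon xL^3/16$, while $[N]\le3xL^3/2$. Jensen's inequality gives $[f^2]\ge(\varepsilon/24)^2$. Thus

$$
[\langle q^2\rangle]\ge\tfrac16(\varepsilon/24)^2>10^{-4}\varepsilon^2 ,
$$

which completes the proof.

## V. Summary

Positional disorder and the full dipolar interaction suffice to produce a finite-temperature SG transition of Heisenberg spins on the diluted simple cubic lattice. In the thermodynamic limit the overlap is nonzero and there is no magnetic Bragg peak. No exchange, single-ion anisotropy or truncation is used. Ensembles with this behavior exist at every sufficiently small concentration and arbitrarily close to independent dilution.

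The result falls short of proving the numerical claim of Ref. [6] in three respects.

First, the dilution is correlated and the concentrations are very small. In Theorem 2 the proven order is carried by the inserted network, and $\gamma_1$ is far larger than the simulated ratio $T_g/x\approx1$. The theorem therefore does not locate a transition of the independently diluted model.

Second, order is proved at the temperature at which the ensemble is prepared. This bounds $T_g$ from below, but I have not shown that the order persists on further cooling.

Third, the ordered state is of the Mattis type. Nothing is proved about critical exponents or replica symmetry breaking.

## Appendix A: Ewald kernel

The periodic potential scales as $G_L(\mathbf r)=L^{-1}G_1(\mathbf r/L)$. The function $G_1(\mathbf r)-1/r$ is smooth on the unit cube centered at the origin, and $J=-\nabla\nabla(1/r)$. These facts give Eq. (2).

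For Eq. (3), use Onsager's smearing argument [16]. Spread each moment $\mathbf v_i$ uniformly over the ball of radius $r_0/2$ about $\mathbf r_i$, and call the resulting density $\mathbf m$. The balls are disjoint, so

$$
\int|\mathbf m|^2=\frac6{\pi r_0^3}\sum_i|\mathbf v_i|^2 .
$$

By Eq. (1), the quadratic form of $\mathcal L$ on $\mathbf m$ is $4\pi\int|\Pi\mathbf m|^2$, where $\Pi$ projects each nonzero Fourier mode on its wave vector. The matrix of this form in the $\mathbf v_i$ therefore lies between $0$ and $24r_0^{-3}$. So does its block-diagonal part.

Away from the periodic images of the origin, $\mathcal L$ is harmonic. By the mean value property, the off-diagonal blocks are exactly $\mathcal L(\mathbf r_i-\mathbf r_j)$. Subtracting the block-diagonal part gives Eq. (3).

## Appendix B: Energy estimates

A pair at distance $r$ contributes at most $2/r^3$. Summing this gives two bounds, valid when the separation $R$ exceeds the spacing of the ions.

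- A single spin and a row of line density $\lambda$ at distance at least $R$ interact with energy at most $C\lambda/R^2$.
- Two rows of densities $\lambda,\lambda'$ at distance at least $R$ interact with energy at most $C\lambda\lambda'/R$, if they are perpendicular or lie on opposite sides of a gap along one line.

Necks have density $t^{-3}$, and all other rows have density at most one.

**Part (i).** At a joint, the minor terms are bounded as follows, up to absolute constants. The first two lines use $|\nabla J|\le C/r^4$.

| Term | Bound |
|---|---|
| preceding head–satellite, minus $w_{\mathbf p}$ | $t^5\,t^6\,t^6/d^4$ |
| satellite–shaft, minus its on-axis value | $t^6\,d/t^{24}$ |
| satellite–preceding neck | $t^6\,t^{-3}/d^2$ |
| preceding head–shaft | $t^5/t^{16}$ |
| preceding neck–shaft | $t^{-3}/t^8$ |

Each entry equals $t^{-11}=K/t$. All other pairs on the line that cross the joint, or that link the satellite to its own rod, are at distance at least $t^{11}/2$. They also contribute at most $CK/t$.

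Two lines through a junction are at least $t^{10}/32$ apart. The junction shafts interact with total absolute energy at most $CK$. A junction neck and another line contribute at most $Ct^{-13}$. Every remaining pair on two different lines is at distance at least $t^{11}/2$, and these pairs contribute at most $CK/t$.

Finally, $|w_{\mathbf p}|\le2K$, and the absolute values of the pair terms in (c) sum to at most

$$
t^6\sum_{z\ge t^8/2}\frac{2}{z^3}\,\big(1+O(1/t)\big)=4K\big(1+O(1/t)\big).
$$

This proves (i).

**Part (ii).** By the absolute bounds just obtained, replacing aligned spins by $\pm\mathbf e$ changes (b)–(d) by at most $C\theta K$. The value of (b) is then immediate, and that of (c) follows from the last sum.

For (d), consider shafts along $\mathbf e_a$ and $\mathbf e_b$, and put $\mathbf R=\mathbf o_a-\mathbf o_b-j\mathbf e_a+j'\mathbf e_b$. Then

$$
\mathbf e_a\cdot J(\mathbf R)\mathbf e_b=\partial_j\partial_{j'}|\mathbf R|^{-1}.
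$$

Integration over $j,j'\ge0$ gives $1/|\mathbf o_a-\mathbf o_b|$. Replacing the finite double sum by this integral costs $O(t^{-12})$. The three inverse distances are $g$, $g$ and $g/2$, as claimed.

**Part (iii).** Write $\mathbf S=\zeta\mathbf e+\mathbf S^\perp$. The energy of a collinear pair at distance $r$ exceeds its minimum $-2/r^3$ by

$$
\frac{(\zeta-\zeta')^2+|\mathbf S^\perp|^2+|\mathbf S'^\perp|^2+\mathbf S^\perp\cdot\mathbf S'^\perp}{r^3}
\ \ge\ \frac{(\zeta-\zeta')^2+\frac12\big(|\mathbf S^\perp|^2+|\mathbf S'^\perp|^2\big)}{r^3}.
$$

All pairs are minimized together when every spin equals $\mathbf e$.

If the row is not aligned, there are two possibilities. Either some spin has $|\mathbf S^\perp|\ge\theta/2$, or every spin is within $\theta$ of $\pm\mathbf e$ and two neighbors have $(\zeta-\zeta')^2\ge1$. Neighbors are at most $t^3$ apart. In both cases the excess is at least $\theta^2t^{-9}/8=t^{1/2}K/8$.

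**Part (iv).** Consider cells at distance $m\ge5$, in units of $\Lambda$. Their contribution to $H_{\rm rem}$ has the kernel $\mathcal L(\mathbf r_i-\mathbf r_j)-\mathcal L(\Lambda(c-c'))$. By Eq. (2) it is at most $CN_0^2\Lambda^{-3}m^{-4}$. The sum over $c'$ is at most $C\Lambda^{-3/5}$.

For the boundedly many nearer cells, including $c'=c$, estimate four contributions separately.

- The moment terms of Eq. (6) give at most $CN_0^2\Lambda^{-3}$.
- Pairs containing a background ion give at most $CN_0\rho^{-3}\ln\Lambda$. Indeed, each ion sees a set of background points with spacing at least $\rho$, starting at distance at least $\rho/2$.
- Network pairs omitted from $H_{\rm near}$ are at least $\Lambda/4$ apart, and give at most $C/\Lambda$.
- The difference $\mathcal L-J$ on the pairs of $H_{\rm near}$ gives at most $C\Lambda^2/L^3\le C/\Lambda$.

The total is at most $C\Lambda^{-3/5}\ln\Lambda$, which is below $\Lambda^{-1/2}$ for large $n$.

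## Appendix C: Gaussian decoupling

Write $e^{\mathbf M\cdot B\mathbf M/2}$ as the average of $e^{\phi\cdot\mathbf M}$ over a centered Gaussian $\phi$ with covariance $B$. This gives the mixture in Lemma 2. The measure $\mathcal P$ has density proportional to $e^{-W}$, where

$$
W(\phi)=\tfrac12\phi\cdot B^{-1}\phi-\ln\nu(e^{\phi\cdot\mathbf M}),\qquad
W''\ge\|B\|^{-1}-\chi\ge\frac1{2\|B\|}.
$$

The Brascamp–Lieb inequality [17] states that $W''\ge\kappa>0$ implies ${\rm Var}\,\psi\le\kappa^{-1}\mathbb E|\nabla\psi|^2$ for smooth functions $\psi$. It applies to $\mathcal P$ and to all its exponential tilts.

The logarithm of $\int e^{y\cdot\phi}\,\mathcal P(d\phi)$ therefore has Hessian at most $2\|B\|$. Since $\mathcal P$ is even, the first bound in Eq. (8) follows.

For the second bound, let $\psi(\phi)=\nu_\phi(F)$. Then $\nabla\psi={\rm Cov}_{\nu_\phi}(F,\mathbf M)$, so $|\nabla\psi|^2\le\chi\,{\rm Var}_{\nu_\phi}F$. Hence

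$$
{\rm Var}_\mu F=\int{\rm Var}_{\nu_\phi}F\,\mathcal P(d\phi)+{\rm Var}_{\mathcal P}\psi
\le(1+2\chi\|B\|)\sup_\phi{\rm Var}_{\nu_\phi}F .
$$

## Appendix D: Loss of memory along a bridge

Consider two conditional laws of a star, with weight $\exp(-\beta H_{\rm near}+\phi\cdot\mathbf M)$. Suppose their boundary data differ only in one neighboring cross. This appendix couples them so that, with probability $1-o(1)$, they agree outside the bridge leading to that cross. The renewal argument is similar to the coupling of long-memory chains in Ref. [18].

Sample the two copies along the bridge, starting from the differing cross. Each copy is always sampled from its own conditional law given its previously sampled variables. Sample the first unit arbitrarily. At each later joint, call the variables on the starting side the *past*, and the star variables on the other side the *future*. The satellite position $\mathbf p$ at that joint is kept apart from both.

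**Arbitrary pasts.** By Lemma 1(i), the terms that depend on $\mathbf p$ or couple past to future sum to $w_{\mathbf p}+O(K/t)$. Terms between different lines add only $O(1/\Lambda)$. The field term does not depend on $\mathbf p$. The conditional density of the future is thus proportional to

$$
\Phi(\text{future})\sum_{\mathbf p}\exp\big[-\beta w_{\mathbf p}+O(\beta K/t)\big],
$$

where $\Phi$ does not depend on the past. By Eq. (7), the laws of the future for any two pasts have a common component of mass at least

$$
\exp(-2\beta K-C\beta K/t).\tag{D1}
$$

**Pasts that end alike.** Suppose the last $j$ sampled units have the same spins in both copies, and the same satellite positions at the joints between them. The variables that differ then belong to ions at distance at least $j\ell/2$ from those with unsampled variables. The interaction between these two groups is at most $C/(j\ell)\le CK/(tj)$. The two laws of all the remaining variables therefore have a density ratio between

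$$
e^{-C\beta K/(tj)}\quad\text{and}\quad e^{C\beta K/(tj)}.\tag{D2}
$$

**Attempts.** An *attempt* begins by coupling the spins of the next unit maximally, using Eq. (D1). The position $\mathbf p$ is then sampled in each copy. Once $j=1,2,4,\dots$ units agree, couple the next $j$ units and their joints maximally, using Eq. (D2).

The attempt *fails* at the first disagreement. It *succeeds* when at least $n/24$ units agree. It uses fewer than $n/12$ units in either case.

The sum of $1/j$ over powers of two is at most 2. Whatever the past, the probability of success is therefore at least

$$
\exp(-2\beta K-C\beta K/t)\ge e^{-2.1\beta K}
$$

for large $t$.

Failure at stage $j$ uses $2j$ units and has probability at most $C\beta K/j$. The expected number of units that an attempt loses through failure is thus at most $1+C\beta K\ln n\le C(\ln n)^2$.

After each failure, start a new attempt, provided fewer than $n/6$ units have been lost. All attempts then stay inside the bridge. Their expected number is at most $e^{2.1\beta K}$, which by Eq. (5) is at most $n^{21/22}$. By Markov's inequality, the probability that no attempt succeeds is at most

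$$
C(\ln n)^2\,n^{-1/22}=o(1).
$$

After a success, Eq. (D2) allows all remaining variables of the star to be coupled identically, except with probability $C\beta K/n=o(1)$. None of these bounds depends on $\phi$.
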